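\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\FF}{{\mathbf{F}}}
\newcommand{\Que}{{\mathbf{Q}}}
\newcommand{\Zee}{{\mathbf{Z}}}
\newcommand{\gothp}{{\mathfrak{p}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Local imprimitivity at arbitrary level]
{Local imprimitivity on elliptic curves at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an elliptic curve $E$ over a number field $K$ and a subgroup
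$\Gamma\subset E(K)$, we determine all integers $m$ that divide the index of
the reduction of $\Gamma$ at almost all primes. This extends a theorem of
Jones, Pappalardi and Stevenhagen, in which $m$ is prime and $\Gamma$ is
infinite cyclic. Divisibility on a set of primes of density greater than $3/4$
suffices, and this bound is sharp.

Over $\Que$, we also determine all points $P$ and integers $N$ for which the
index of the reduction of $\langle P\rangle$ is almost never coprime to $N$.
Every such obstruction to primitivity is an inconsistency between explicit
conditions on Legendre symbols. The minimal levels $N$ that occur are exactly
$2$, $3$, $5$, $6$, $7$, $10$, $14$ and $30$.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

\noindent
Let $P$ be a point of infinite order on an elliptic curve $E$ over a number
field $K$. According to a conjecture that goes back to Lang and Trotter
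\cite{LT}, the primes $\gothp$ for which $P$ generates the point group
$E(k_\gothp)$ have a density $\delta_{E/K,P}$ that can be read off from the
Galois action on the division points of $P$. This density may be zero. Jones,
Pappalardi and Stevenhagen \cite{JPS} call $P$ \emph{locally imprimitive} if it
generates only finitely many of the groups $E(k_\gothp)$. They show that this
can happen even if $P$ is \emph{globally primitive}, that is, not in
$\ell E(K)$ for any prime $\ell$. Their main theorem lists the cases in which a
single prime number is responsible.

\begin{theorem}[{\cite[Theorem 1.2]{JPS}}]
\label{thm:JPS}
A prime $\ell$ divides $[E(k_\gothp):\langle\overline P\rangle]$ for almost all
$\gothp$ exactly in the following cases:
\begin{enumerate}
\item[A.] $E(K)[\ell]\ne0$ and $P\in\ell E(K)$;
\item[B.] $E[\ell]\subset E(K)$;
\item[C.] $P\in\phi[E'(K)]$ for a $K$-isogeny $\phi:E'\to E$ of degree $\ell$
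with $\ker\phi\subset E'(K)$.
\end{enumerate}
\end{theorem}

\noindent
Here and below, `almost all' means all but finitely many. There are two ways to
replace $\ell$ by a composite number. One can ask when the index is almost
always \emph{divisible} by $m$, and when it is almost never \emph{coprime} to
$N$. We answer the first question over every number field, and the second over
$\Que$.

The first answer applies to any subgroup $\Gamma\subset E(K)$. For a prime
$\gothp$ of good reduction, write
$i_\gothp=[E(k_\gothp):\overline\Gamma]$. We call a $K$-isogeny $\phi:E'\to E$
\emph{$\Gamma$-split} if the full inverse image
$\phi^{-1}[\Gamma]\subset E'(\overline K)$ is contained in $E'(K)$.

\begin{theorem}
\label{thm:divisor}
Let $E$ be an elliptic curve over a number field $K$, and $\Gamma\subset E(K)$
a subgroup of rank $r\ge0$. For every integer $m\ge1$, the following are
equivalent:
\begin{enumerate}
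\item $m$ divides $i_\gothp$ for a set of primes $\gothp$ of upper density
greater than $3/4$;
\item $m$ divides $i_\gothp$ for almost all $\gothp$;
\item there are a factorization $m=m_1m_2$ and a $\Gamma$-split isogeny
$\phi:E'\to E$ of degree $m_1$ such that $E'(K)/\phi^{-1}[\Gamma]$ has a
subgroup isomorphic to $(\Zee/m_2\Zee)^{r+1}$.
\end{enumerate}
\end{theorem}

\noindent
For $\Gamma=\langle P\rangle$ and $m=\ell$ we recover Theorem \ref{thm:JPS}:
the choice $m_1=\ell$ is Condition~C, and $m_2=\ell$ is `A or B'. For
$\Gamma=0$ we recover the theorem of Katz \cite{Katz} that if $m$ divides
almost all orders $\#E(k_\gothp)$, then a curve isogenous to $E$ has a group of
$K$-rational points of order $m$. The constant $3/4$ cannot be lowered: for the
point studied in \cite[Section~8]{JPS}, the index is even on a set of density
exactly $3/4$.

\medskip\noindent
The second question is the one that governs local imprimitivity. For
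squarefree $N$, we say that $P$ is \emph{obstructed at level $N$} if
$[E(k_\gothp):\langle\overline P\rangle]$ has a factor in common with $N$ for
almost all $\gothp$. The level is \emph{minimal} if no proper divisor of $N$
has this property. In view of the product formulas sketched in
\cite[Section 2]{JPS}, the obstructed points are the ones with
$\delta_{E/K,P}=0$. One example of minimal level 6 over $\Que$ is given in
\cite{JPS}, where the study of composite levels is left open.

Take $K=\Que$. Let $K_\ell=\Que(\ell^{-1}P)$ be the $\ell$-division field of
$P$, with Galois group $G_\ell$ over $\Que$, and let
$H_\ell\subset\GL_2(\FF_\ell)$ be the Galois group of its subfield
$\Que(E[\ell])$. For $d\in\Que^*$, let $\eps_d$ be the character
$\sigma\mapsto\sigma(\sqrt d)/\sqrt d$; we allow $d$ to be a square. A
\emph{sign} is a homomorphism $s:\Que^*\to\{\pm1\}$. One should think of
$s(d)$ as the Legendre symbol $(\frac dp)$ at a prime $p$ for which $P$ is to
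generate $E(\FF_p)$.

\begin{theorem}
\label{thm:signs}
Let $E/\Que$ be an elliptic curve of discriminant $\Delta_E$, let
$P\in E(\Que)$ be of infinite order, and let $N$ be squarefree. Then $P$ is
obstructed at level $N$ if and only if there is no sign $s$ that satisfies all
of the following conditions at the primes $\ell\mid N$.

\smallskip\noindent
At $\ell=2$:
\begin{enumerate}
\item[R1.] if $E$ has a model $y^2=x(x^2+ax+b)$, then
$s(\Delta_E)=s(x(P))=-1$;
\item[R2.] if $P\in2E(\Que)$, then $s(\Delta_E)=1$.
\end{enumerate}
At $\ell\in\{3,5,7\}$:
\begin{enumerate}
\item[R3.] if $P\in\phi[E'(\Que)]$, where $\phi:E'\to E$ is a $\Que$-isogeny of
degree $\ell$ or multiplication by $\ell$, and $\ker\phi$ has a subgroup of
order $\ell$ with Galois action $\eps_d$, then $s(d)=-1$.
\end{enumerate}
In addition, at $\ell=3$:
\begin{enumerate}
\item[R4.] if $\Que(E[3])=\Que(\sqrt{-3},\sqrt d)$, then $s(-3)=-1$ or
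$s(d)=-1$;
\item[R5.] if $P\in3E(\Que)$ and $H_3$ normalizes a non-split Cartan subgroup
$C$, with $\Que(\sqrt d)$ the fixed field of $H_3\cap C$, then $s(-3)=1$ or
$s(d)=1$;
\item[R6.] if $G_3$ is isomorphic to the symmetric group $S_3$, then
$s(-3)=1$.
\end{enumerate}
\end{theorem}

\noindent
There are no conditions at $\ell>7$, and curves with complex multiplication are
included. The necessity of R1--R6 is elementary. The content of the theorem is
that no other kind of entanglement, whether it comes from characters of higher
order or from non-abelian extensions, creates a further obstruction. The
criterion is explicit enough to find all levels.

\begin{theorem}
\label{thm:levels}
The integers that occur as a minimal level of a point of infinite order on an
elliptic curve over $\Que$ are
\[
2,\quad 3,\quad 5,\quad 6,\quad 7,\quad 10,\quad 14,\quad 30.
\]
Those that occur for globally primitive points are $2,3,5,6,7,10$. For such
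points, the levels $6$ and $10$ require a rational point of order $2$.
\end{theorem}

\noindent
In particular, on a curve without rational $2$-torsion, a globally primitive
point is obstructed if and only if Condition C holds for some
$\ell\in\{3,5,7\}$. All these results are unconditional. An obstructed point is
locally imprimitive. The converse is part of the Lang--Trotter conjecture, and
we do not prove it.

\medskip\noindent
The closest earlier work on composite levels concerns the orders $\#E(\FF_p)$,
which is the special case $P\in N\cdot E(\Que)$ of our problem. Jones found an
example of level 6, reported in \cite{Zywina}. Lee, Mayle and Rakvi \cite{LMR}
classified these obstructions for curves over $\Que$ without complex
multiplication, and Campagna, Jones, Pappalardi and Stevenhagen \cite{CJPS}
described the groups that cause them at levels $2\ell$. The Kummer theory of
$P$ plays no role in that problem. The levels also differ: 15 occurs for group
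orders \cite{LMR}, but it does not occur in Theorem \ref{thm:levels}.

Theorem \ref{thm:divisor} is proved in Sections \ref{S:frob} and
\ref{S:divisor}. Sections \ref{S:good} and \ref{S:irreducible} prepare for the
proof of Theorem \ref{thm:signs} in Section \ref{S:signs}. The final Section
\ref{S:levels} contains the proof of Theorem \ref{thm:levels} and the examples.

\section{The index in terms of Frobenius elements}
\label{S:frob}

\noindent
Let $\Gamma\subset E(K)$ have rank $r$. For $n\ge1$, put
\[
V_n=\{Q\in E(\overline K):nQ\in\Gamma\}/\Gamma .
\]
This is the $n$-torsion of the divisible group $E(\overline K)/\Gamma$. It has
order $n^{r+2}$ for every $n$, so it is free of rank $r+2$ over $\Zee/n\Zee$.
Each $\sigma\in G_K=\Gal(\overline K/K)$ defines a homomorphism
\[
\partial_\sigma:V_n\to E[n],\qquad Q\mapsto\sigma Q-Q,
\]
and the common kernel of these maps is $(E(K)/\Gamma)[n]$.

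Fix a prime $\ell$. In the limit over the powers of $\ell$ we obtain maps
$\partial_\sigma:M\to T$ from a free $\Zee_\ell$-module $M$ of rank $r+2$ to
the Tate module $T$ of $E$. They satisfy
\begin{equation}
\label{cocycle}
\partial_{\sigma\tau}=\partial_\sigma+\sigma\partial_\tau .
\end{equation}
The following lemma refines \cite[Lemma 2.3]{JPS}.

\begin{lemma}
\label{lem:index}
Let $\sigma$ be a Frobenius element at a prime $\gothp\nmid\ell$ of good
reduction. Then
$(E(k_\gothp)/\overline\Gamma)\otimes\Zee_\ell\cong T/\partial_\sigma M$.
\end{lemma}

\begin{proof}
For $n$ a power of $\ell$, the Kummer sequence over the finite field $k_\gothp$
gives an isomorphism $E(k_\gothp)/nE(k_\gothp)\cong E[n]/(\sigma-1)E[n]$. It
sends the reduction of $nQ\in\Gamma$ to the class of $\sigma Q-Q$. As
$\partial_\sigma V_n$ contains $(\sigma-1)E[n]$, we find
$(E(k_\gothp)/\overline\Gamma)\otimes\Zee/n\Zee\cong E[n]/\partial_\sigma V_n$.
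Now pass to the limit.
\end{proof}

\noindent
Identify $\bigwedge^2T$ with $\Zee_\ell$. By the lemma, $\ord_\ell(i_\gothp)$
is the least valuation of a minor $\partial_\sigma v\wedge\partial_\sigma w$.
Let $a=a_\ell(E,\Gamma)$ be the largest integer for which
\begin{equation}
\label{minors}
\partial_\sigma v\wedge\partial_\sigma w\equiv0\bmod\ell^a
\qquad\text{for all }\sigma\in G_K\text{ and }v,w\in M.
\end{equation}
Then $\ell^a$ divides $i_\gothp$ at every prime $\gothp\nmid\ell$ of good
reduction. In particular, $a_\ell(E,\Gamma)$ is finite, and zero for almost all
$\ell$.

\begin{lemma}
\label{lem:easy}
Let $\gothp\nmid n$ be a prime of good reduction.
\begin{enumerate}
\item If $E(K)/\Gamma$ contains $(\Zee/n\Zee)^{r+1}$, then $n$ divides
$i_\gothp$.
\item If $\phi:E'\to E$ is $\Gamma$-split of degree $n$, and
$\Gamma'=\phi^{-1}[\Gamma]$, then
$i_\gothp=n\cdot[E'(k_\gothp):\overline{\Gamma'}]$.
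\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may take $n$ to be a power of $\ell$. Then $M$ has a basis in which
all vectors but one are mapped into $nT$ by every $\partial_\sigma$, so all
minors are divisible by $n$. For (2), the groups $E(k_\gothp)$ and
$E'(k_\gothp)$ have the same order, and $\phi$ maps $\overline{\Gamma'}$ onto
$\overline\Gamma$ with a kernel of order $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:divisor}}
\label{S:divisor}

\noindent
Theorem \ref{thm:JPS} rests on a dichotomy for maps of rank at most one: they
share an image or they share a kernel \cite[Lemma 4.1]{JPS}. Modulo higher
powers of $\ell$, both effects can contribute at the same time. We remove the
first by an isogeny, and show that the second accounts for all that remains.
The idea of working with Galois stable lattices and the congruence
\eqref{minors} is that of Katz \cite{Katz}, who treated $M=T$.

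\begin{lemma}
\label{lem:structure}
Suppose that there is no $\Gamma$-split isogeny of degree greater than $1$, and
put $a=a_\ell(E,\Gamma)$. Then $M$ has a basis $v_0,\dots,v_{r+1}$ with
$\partial_\sigma v_i\in\ell^aT$ for all $\sigma$ and all $i\ge1$. In
particular, $E(K)/\Gamma$ contains $(\Zee/\ell^a\Zee)^{r+1}$.
\end{lemma}

\begin{proof}
The submodule $T'=\sum_\sigma\partial_\sigma M$ of $T$ is Galois stable by
\eqref{cocycle}, and of finite index $n$ by Lemma \ref{lem:index}. Let
$\pi:E\to E'$ be the quotient by the subgroup $T'/nT\subset E[n]$, and
$\phi:E'\to E$ the isogeny of degree $n$ with $\phi\pi=[n]$. The elements of
$\phi^{-1}[\Gamma]$ are the points $\pi(Q)$ with $nQ\in\Gamma$. They are
$K$-rational, since $\sigma Q-Q$ lies in $\ker\pi$. Thus $\phi$ is
$\Gamma$-split, and we conclude that $T'=T$.

We may assume $a\ge1$. All congruences below are modulo $\ell^a$. By
\eqref{cocycle} we have
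$\partial_\sigma-\partial_\tau=\tau\partial_{\tau^{-1}\sigma}$. For fixed
$v,w\in M$, the quadratic form $x\mapsto xv\wedge xw$ on $\Hom(M,T)$ therefore
vanishes modulo $\ell^a$ at all $\partial_\sigma$ and at all their differences.
It then vanishes on their $\Zee_\ell$-span $R$. Thus
\begin{equation}
\label{polar}
xv\wedge xw\equiv0\qquad\text{and}\qquad xv\wedge zw+zv\wedge xw\equiv0
\qquad(x,z\in R).
\end{equation}
The elements of $R$ have rank at most 1 modulo $\ell$, and their images span
$T$. So there are $x,y\in R$ whose images in $T/\ell T$ are different lines. A
vector space is not the union of two proper subspaces, so we can choose
$v_0\in M$ such that $xv_0$ and $yv_0$ are both non-zero modulo $\ell$. They
form a basis of $T$.

For $w\in M$, the first congruence in \eqref{polar} gives
$xw\equiv\lambda xv_0$ and $yw\equiv\mu yv_0$ for certain
$\lambda,\mu\in\Zee_\ell$. Applied to $x+y$, it gives $\lambda\equiv\mu$. Hence
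$x$ and $y$ both kill $w-\lambda v_0$ modulo $\ell^a$, and we can extend $v_0$
to a basis with $xv_i\equiv yv_i\equiv0$ for $i\ge1$. For any $z\in R$, the
second congruence in \eqref{polar} now yields
$xv_0\wedge zv_i\equiv yv_0\wedge zv_i\equiv0$, so $zv_i\equiv0$.
\end{proof}

\noindent
The constant $3/4$ comes from the next lemma.

\begin{lemma}
\label{lem:quarter}
Let a finite group $G$ act linearly on a $2$-dimensional vector space $U$ over
a field $k$, and let $c,c':G\to U$ be cocycles. If $c(\sigma)$ and $c'(\sigma)$
are linearly independent for some $\sigma\in G$, then they are so for at least
a quarter of all $\sigma\in G$.
\end{lemma}

\begin{proof}
Let $G$ act on $V=U\oplus k^2$ by
$\sigma(u,x,y)=(\sigma u+xc(\sigma)+yc'(\sigma),x,y)$. The vectors $c(\sigma)$
and $c'(\sigma)$ are independent if and only if the planes $L=0\oplus k^2$ and
$\sigma L$ are complementary. Make the orbit of $L$ into a graph by joining
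complementary planes. This graph is vertex-transitive, say with $n$ vertices of
degree $d\ge1$. We have to prove $n\le4d$, so suppose $n>4d$.

Call $(L_1,L_2,L_3,L_4)$ a \emph{frame} if $L_1L_2$ and $L_3L_4$ are edges and
$L_3$ is adjacent to neither $L_1$ nor $L_2$. Frames exist, as $n>2d$. The
planes in $V$ correspond to the isotropic lines of the Pl\"ucker form on the
6-dimensional space $\bigwedge^2V$, and two planes are complementary exactly
when their lines are not orthogonal. The Gram determinant of a frame is
$(L_1\wedge L_2)^2(L_3\wedge L_4)^2\ne0$. Its orthogonal complement is
therefore a non-degenerate plane, which has at most two isotropic lines. So
\begin{equation}
\label{frame}
\text{at most two planes in $V$ meet all four members of a frame non-trivially.}
\end{equation}
It follows that $n=4d+2-t$ with $t\in\{0,1\}$, and that at most $t$ vertices
are adjacent to more than one member of a given frame.

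Fix a frame, a vertex $L_5$ adjacent to none of its members, and a neighbor
$L_6$ of $L_5$. Then $(L_1,L_2,L_5,L_6)$ and $(L_3,L_4,L_5,L_6)$ are frames as
well. Among the neighbors of $L_5$, at most $t$ are therefore adjacent to $L_1$
or $L_2$, and at most $t$ to $L_3$ or $L_4$. By \eqref{frame} there is at most
one other neighbor. Hence $d\le2t+1$.

If $t=1$, then $n$ is odd, so $d$ is even and $(n,d)=(9,2)$. The graph is a
9-cycle or a union of three triangles. Four consecutive vertices of the cycle,
or edges from two of the triangles, give a frame whose neighbors miss three
vertices. This contradicts \eqref{frame}.

If $t=0$, then $(n,d)=(6,1)$. The four lines $L_i\cap L_j$ with $i\in\{1,2\}$
and $j\in\{3,4\}$ are independent, and by \eqref{frame} the six vertices are
the planes spanned by pairs of them. So $G$ permutes these four lines. They
have different images in $V/U$, since every vertex is a complement of $U$. As
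$G$ acts trivially on $V/U$, it fixes each of the lines, and hence each vertex.
This contradicts transitivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:divisor}]
Lemma \ref{lem:easy} gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is
clear.

Assume (1). The degrees of the $\Gamma$-split isogenies are bounded by Lemma
\ref{lem:easy}. Let $\phi:E'\to E$ be one of maximal degree, and put
$\Gamma'=\phi^{-1}[\Gamma]$. Lemma \ref{lem:structure} applies to
$(E',\Gamma')$, so $E'(K)/\Gamma'$ contains $(\Zee/n\Zee)^{r+1}$ for
$n=\prod_\ell\ell^{a_\ell(E',\Gamma')}$.

Fix $\ell$, put $a=\ord_\ell(n)$, and take the basis that Lemma
\ref{lem:structure} provides for $(E',\Gamma')$. By the maximality of $a$,
there are $i<j$ for which $\partial_\sigma v_i\wedge\partial_\sigma v_j$ is not
always divisible by $\ell^{a+1}$. As $j\ge1$, both
$c(\sigma)=\partial_\sigma v_i$ and $c'(\sigma)=\ell^{-a}\partial_\sigma v_j$
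are continuous cocycles with values in the Tate module of $E'$. Apply Lemma
\ref{lem:quarter} to their reductions modulo $\ell$. Together with Lemmas
\ref{lem:index} and \ref{lem:easy} and the Chebotarev density theorem, it shows
that
\[
\ord_\ell(i_\gothp)=\ord_\ell(n\deg\phi)
\]
on a set of primes of density at least $1/4$. This set meets the set in (1).
Since $\ell$ was arbitrary, $m$ divides $n\deg\phi$.

Put $m_1=\gcd(m,\deg\phi)$, so that $m_2=m/m_1$ divides $n$. All points of
$\ker\phi$ are rational, so $\phi$ factors over $K$ as $\phi_2:E'\to E_1$
followed by an isogeny $\phi_1:E_1\to E$ of degree $m_1$. The group
$\phi_1^{-1}[\Gamma]=\phi_2[\Gamma']$ is contained in $E_1(K)$, and $\phi_2$
embeds $E'(K)/\Gamma'$ in $E_1(K)/\phi_1^{-1}[\Gamma]$. Thus $\phi_1$ satisfies
(3).
\end{proof}

\section{Good elements with a prescribed sign}
\label{S:good}

\noindent
From now on $K=\Que$ and $\Gamma=\langle P\rangle$, with $P$ of infinite order.
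Write $G=G_\Que$, let $D$ be its closed commutator subgroup, and let
$\omega_\ell:G\to\FF_\ell^*$ be the cyclotomic character. The \emph{sign} of
$\sigma\in G$, or of the coset $\sigma D$, is the map $d\mapsto\eps_d(\sigma)$.
Every sign occurs.

Call $\sigma$ \emph{$\ell$-good} if $\partial_\sigma:V_\ell\to E[\ell]$ is
surjective. This is the case if $\sigma$ has no eigenvalue 1 on $E[\ell]$, and
for $P\in\ell E(\Que)$ the converse holds. By Lemma \ref{lem:index} and the
Chebotarev density theorem, $P$ is obstructed at level $N$ if and only if no
$\sigma\in G$ is $\ell$-good for all $\ell\mid N$.

We call $\ell$ \emph{reducible} or \emph{irreducible} according to the
$G$-module $E[\ell]$. For odd $\ell$, complex conjugation has eigenvalues $1$
and $-1$, so an irreducible $E[\ell]$ is absolutely irreducible. We use the
following known facts.
\begin{enumerate}
\item[F1.] An elliptic curve over $\Que$ has no rational point of order 14 or
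of prime order $\ell\ge11$, and no group of rational points
$\Zee/2\Zee\times\Zee/10\Zee$ \cite{Mazur}.
\item[F2.] The degree of a cyclic isogeny over $\Que$ is at most 19 or belongs
to $\{21,25,27,37,43,67,163\}$ \cite{Mazur,Kenku}. The eight $j$-invariants
with an isogeny of degree 15 or 21 lie in $\Zee[\frac12]$ and are less than
1728. The curves with an isogeny of degree 15 are the quadratic twists of the
curves isogenous to
\[
E_{50}:\ y^2+xy+y=x^3+x^2-3x+1,
\]
a curve with a rational point of order 5 \cite{Antwerp,Cremona}.
\item[F3.] Let $I$ be an inertia group at $p\ge5$, and $q\ne p$ a prime. If $E$
has potentially multiplicative reduction at $p$, then $I$ acts on $E[q]$ by
unipotent matrices up to sign, and $u\in I$ has eigenvalues
$\pm(1,\omega_p(u))$ on $E[p]$. Otherwise $E$ acquires good reduction over an
extension with ramification index $\nu\in\{1,2,3,4,6\}$. Then $I$ acts on the
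$q$-adic Tate module through a cyclic subgroup of $\SL_2(\Zee_q)$ of order
$\nu$, and $u^\nu$ acts trivially on $K_q$ \cite{SerreTate,Serre}.
\item[F4.] An elliptic curve over a $p$-adic field with a rational point of
prime order $\ell\ge5$, $\ell\ne p$, does not have additive reduction. Indeed,
additive reduction gives a pro-$p$ subgroup of index at most 4.
\end{enumerate}
By F2 there is at most one reducible prime $\ell\ge5$. If it is at least 11, it
is the only reducible prime. If it exists and 3 is reducible too, then
$\Delta_E<0$.

\medskip\noindent
{\bf The prime 2.}
The group $G_2$ acts faithfully on the four halves of $P$, and the parity of
this action is $\eps_{\Delta_E}$. The 2-good elements are the 3-cycles and the
4-cycles.

If $E$ has a model $y^2=x(x^2+ax+b)$, then $G$ acts on $V_2$ by unipotent upper
triangular matrices. The two entries just above the diagonal are the characters
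of $\Que(E[2])=\Que(\sqrt{\Delta_E})$ and, by descent via the 2-isogeny, of
$\Que(\sqrt{x(P)})$. So $\sigma$ is 2-good \emph{if and only if} its sign
satisfies R1, as in \cite[Sections 5 and 8]{JPS}.

If 2 is irreducible, then $G_2$ is $A_3$, $A_4$, $S_3$ or $S_4$, and it is
$A_3$ or $S_3$ exactly when $P\in2E(\Que)$. Let $\alpha\in G/D$ be a coset
whose sign $s$ satisfies R2. There are three cases.
\begin{enumerate}
\item[(a)] $\Delta_E$ is a square. Let $\kappa_2$ be a cubic character of
$\Que(E[2])$. If $\alpha\notin\ker\kappa_2$, all elements of $\alpha$ are
2-good.
\item[(b)] $\Delta_E$ is not a square and $s(\Delta_E)=1$. Then $2/3$ of the
elements of $\alpha$, for the Haar measure, are 2-good.
\item[(c)] $s(\Delta_E)=-1$. Then $G_2=S_4$, and any element of $\alpha$
becomes 2-good when multiplied by a suitable element of a given Sylow
2-subgroup of $D$. Indeed, every odd coset of the normal Klein four-group
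contains a 4-cycle.
\end{enumerate}

\medskip\noindent
{\bf Odd reducible primes.}
Choose a basis $T_1,T_2,Q$ of $V_\ell$ with $\langle T_1\rangle\subset E[\ell]$
stable, $T_2\in E[\ell]$ and $\ell Q=P$. We write
\begin{equation}
\label{matrix}
\sigma=\begin{pmatrix}\psi&e&f\\0&\chi&h\\0&0&1\end{pmatrix},
\qquad
\partial_\sigma=\begin{pmatrix}\psi-1&e&f\\0&\chi-1&h\end{pmatrix},
\end{equation}
and view the entries as functions on $G$. We have $\psi\chi=\omega_\ell$ and
$\psi\ne\chi$. For $\ell\ge11$, F1 applied to the twists of $E$ and of
$E/\langle T_1\rangle$ shows that $\psi^2$ and $\chi^2$ are non-trivial.

The function $e/\chi$ is a cocycle with values in $\FF_\ell(\psi/\chi)$, and it
is a coboundary exactly when $E[\ell]$ splits. The function $h$ is a cocycle
with values in $\FF_\ell(\chi)$. It is a coboundary exactly when $P$ is the
image of a rational point under the dual isogeny $E/\langle T_1\rangle\to E$,
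whose kernel has character $\chi$. In that case we choose $Q$ such that $h=0$.
Then $f$ is a cocycle with values in $\FF_\ell(\psi)$, and it can only be a
coboundary if $P\in\ell E(\Que)$.

\begin{lemma}
\label{lem:necessary}
The sign of an $\ell$-good element satisfies the conditions at $\ell$ of
Theorem~\ref{thm:signs}.
\end{lemma}

\begin{proof}
We have seen this for R1. In the situation of R2 there are no 4-cycles, and
3-cycles are even. For R3, suppose $\eps_d(\sigma)=1$. If $\deg\phi=\ell$, the
second row of $\partial_\sigma$ in \eqref{matrix} vanishes for a suitable
basis. If $\phi=[\ell]$, then $P\in\ell E(\Que)$ and $\sigma$ has an eigenvalue
1. An element violating R4 is trivial on $E[3]$. An element violating R5 has
trace 0 and determinant $-1$, hence an eigenvalue 1. An element violating R6
acts on $V_3$ as an involution with eigenvalues $1,1,-1$. None of these
elements is good.
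\end{proof}

\noindent
For the converse we use a simple observation. Let $c$ be a cocycle with values
in $\FF_\ell(\theta)$ that is not a coboundary. If $\theta=1$, then $c$ is a
character of order $\ell$. If $\theta\ne1$, then
$H^1(G/D,\FF_\ell(\theta))=0$, so $c$ restricts to a non-zero homomorphism on
$D$, and
\begin{equation}
\label{equi}
\text{$c$ is equidistributed in $\FF_\ell$ on every coset of $D$.}
\end{equation}

Call $\ell$ \emph{degenerate} if the homomorphisms $e|_D$ and $h|_D$ are
non-zero and proportional, say $e=\lambda h$ on $D$. Comparing the conjugation
actions of $G$ on them, we find $\psi/\chi=\chi$. Then $e/\chi-\lambda h$ is a
coboundary, so $e=\lambda h$ holds on all of $\ker\chi$. At $\ell=3$ and
$\ell=5$, this case is related to the non-zero groups $H^1(H_\ell,E[\ell])$
found by Lawson and Wuthrich \cite{LW}.

\begin{lemma}
\label{lem:reducible}
Let $\ell$ be an odd reducible prime, and $s$ a sign satisfying the conditions
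at $\ell$. There is a character $\kappa_\ell$ of $G$ of order $\ell$ such that
at least $4/9$ of the elements of a coset $\alpha\in G/D$ of sign $s$ are
$\ell$-good, provided that
\begin{enumerate}
\item[(i)] $\theta(\alpha)\ne1$ for each $\theta\in\{\psi,\chi\}$ with
$\theta^2\ne1$;
\item[(ii)] $\alpha\notin\ker\kappa_\ell$, in case $\ell\le7$.
\end{enumerate}
If $\ell=5$ is degenerate, \textup{(i)} and \textup{(ii)} are to be replaced by
$\omega_5(\alpha)\ne-1$.
\end{lemma}

\begin{proof}
If 5 is degenerate, then $(\psi,\chi)=(\omega_5^2,\omega_5^3)$. For
$\omega_5(\alpha)=\pm2$ there is no eigenvalue 1. For $\omega_5(\alpha)=1$, the
good elements of $\alpha$ are those with $eh=\lambda h^2\ne0$, and their
proportion is $4/5$.

Now exclude this case. By (i), a character $\theta\in\{\psi,\chi\}$ with
$\theta(\alpha)=1$ is of the form $\eps_d$ with $s(d)=1$, and then $\ell\le7$.
So it depends only on $s$ which of the cases below applies. Where no
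$\kappa_\ell$ is specified, any choice will do. If $\psi(\alpha)$ and
$\chi(\alpha)$ are both different from 1, all elements of $\alpha$ are good.

\emph{Case 1: $\chi(\alpha)=1\ne\psi(\alpha)$.} The good elements are those
with $h\ne0$. By R3, $h$ is not a coboundary. If $\chi=1$, take
$\kappa_\ell=h$. Otherwise use \eqref{equi}.

\emph{Case 2: $\psi(\alpha)=1\ne\chi(\alpha)$.} If $E[\ell]$ splits,
interchange the two characters and apply Case~1. So assume $e|_D\ne0$. The good
elements are those with $(\chi-1)f\ne eh$. If $h=0$, then $f$ is not a
coboundary by R3, and we argue as in Case~1. Otherwise $h|_D\ne0$. Let $Z$ be
the group of unipotent matrices \eqref{matrix} with $e=h=0$. If $e|_D$ and
$h|_D$ are independent, taking commutators shows that the image of $D$ contains
$Z$. We can then vary $f$ alone, and the proportion of good elements is
$1-1/\ell$.

If $\ell$ is degenerate, then $\psi=\chi^2$ and $\psi^2=1$, so
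$\omega_\ell^4=1$. This leaves $\ell=3$, with $\psi=1$ and $\chi=\omega_3$. The
group $Z$ commutes with $G_3$, and $G_3/(G_3\cap Z)\cong S_3$. As $s(-3)=-1$,
Condition R6 forces $Z\subset G_3$. Splitting the Sylow 3-subgroup
$(\Zee/3\Zee)^2$ into the eigenspaces of an involution, we find
$G_3\cong Z\times S_3$. Involutions satisfy $(\chi-1)f=eh$, so their products
with non-trivial elements of $Z$ are good. Take for $\kappa_3$ the projection
onto $Z$.

\emph{Case 3: $\psi(\alpha)=\chi(\alpha)=1$.} Now $\omega_\ell^2=1$, so
$\ell=3$. The good elements are those with $eh\ne0$. By R4 the module $E[3]$
does not split, so $e\ne0$ on $2/3$ of $\alpha$. By R3, $h$ is not a
coboundary. If $\chi=1$, take $\kappa_3=h$. Otherwise the proportion of good
elements is $4/9$ if $e|_D$ and $h|_D$ are independent, and $2/3$ if 3 is
degenerate.
\end{proof}

\noindent
{\bf The primes 2 and 3 together.}
Fix a squarefree $N$. Put $F=K_2$ if 2 is an irreducible prime dividing $N$,
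and $F=\Que$ otherwise.

For a finite solvable group with an action of $G$, we call its composition
factors as a group with operators its \emph{constituents}. A $G$-stable
subgroup or a $G$-quotient has no new constituents. The list of groups $G_2$
above shows that, for the conjugation action,
\begin{equation}
\label{constituents}
\text{the constituents of the image of $D$ in $\Gal(F/\Que)$ have order 3 or 4.}
\end{equation}

If 3 is irreducible, then $H_3$ is $\GL_2(\FF_3)$ or a non-abelian 2-group
containing a reflection. The Sylow 2-subgroups of $\GL_2(\FF_3)$ are the
normalizers of the non-split Cartan subgroups, and they are semidihedral of
order 16. So in the second case $H_3$ is such a normalizer or its dihedral
subgroup of order 8. In all cases, $-1$ lies in the commutator subgroup of
$H_3$.

\begin{lemma}
\label{lem:six}
Let $s$ satisfy the conditions at the primes dividing $N$. Let $\alpha\in G/D$
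have sign $s$, and suppose $\alpha\notin\ker\kappa_\ell$ for those primes
$\ell\mid\gcd(N,6)$ for which $\kappa_\ell$ has been defined. Then $\alpha$
contains an element that is $\ell$-good for all $\ell\mid\gcd(N,6)$.
\end{lemma}

\begin{proof}
If $N$ is odd, regard all elements as 2-good. Then $\alpha$ always contains a
2-good element $\sigma$, and we may assume $3\mid N$.

Suppose that 3 is reducible. By Lemma \ref{lem:reducible}, at least $4/9$ of
$\alpha$ is 3-good. Outside case (c), at least $2/3$ of $\alpha$ is 2-good, so
the two sets meet. In case (c), we multiply a 3-good element by an element of a
Sylow 2-subgroup of $D$. This has no effect on $K_3$, because the image of $D$
in $G_3$ is a 3-group.

Suppose that 3 is irreducible, and let $D_0\subset D$ be the subgroup fixing
$F$. We may multiply $\sigma$ by any element of $D_0$. By
\eqref{constituents}, the image of $D_0$ in $H_3$ contains $-1$.

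If $P\notin3E(\Que)$, then $K_3\ne\Que(E[3])$. Indeed, otherwise $-1\in H_3$
would be central in $G_3$, and the unique point $Q$ with $3Q=P$ that it fixes
would be rational. By irreducibility, $G_3$ contains the full translation group
$E[3]$. This is a constituent of order 9 of the image of $D$, so it lies in the
image of $D_0$. We first make $\sigma$ non-trivial on $E[3]$, and then choose
its translation part so that $\partial_\sigma$ is surjective.

If $P\in3E(\Que)$, we have to avoid the eigenvalue 1. If $s(-3)=1$, then
$\sigma$ has determinant 1, and one of $\pm\sigma$ has no eigenvalue 1. Let
$s(-3)=-1$. Among the matrices of determinant $-1$, only the involutions have
an eigenvalue 1. If $H_3$ is a 2-group, R5 places $\sigma$ in a non-split
Cartan subgroup, so it has order 8.

Finally, let $H_3=\GL_2(\FF_3)$. The image of $\sigma$ in
$\PGL_2(\FF_3)\cong S_4$ is odd, and we want it to have order 4. If the image
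of $D_0$ in this group is non-trivial, it contains the normal Klein four-group,
and we are done. If it is trivial, then $D/D_0$ maps onto $A_4$, so $G_2=S_4$
and $D/D_0\cong A_4$. Conjugation identifies both $G_2$ and $\PGL_2(\FF_3)$
with $\Aut(D/D_0)$, so $\sigma$ has the same order in both groups. This order
is even, and $\sigma$ is 2-good, so it is 4.
\end{proof}

\section{Irreducible primes}
\label{S:irreducible}

\noindent
We now show that an irreducible prime $\ell\ge5$ asks nothing of $\sigma$
beyond $\omega_\ell(\sigma)\ne-1$. This does not require a classification of
the groups $H_\ell$.

\begin{lemma}
\label{lem:coset}
Let $H\subset\GL_2(\FF_\ell)$ be irreducible, $B\ne1$ a normal subgroup of $H$,
and $g\in H$ an element with $\det g\ne-1$. Then $gB$ contains an element
without eigenvalue $1$.
\end{lemma}

\begin{proof}
Suppose that $1-\tr(gb)+\det(g)\det(b)=0$ for all $b\in B$, and extend each of
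the three terms linearly to $\FF_\ell[B]$. By Clifford's theorem, $\FF_\ell^2$
is a semisimple $B$-module, and it has no non-zero invariants. Evaluate at an
element of $\FF_\ell[B]$ that acts as 1 on the trivial module and as 0 on all
other simple modules. We get $1=0$ if $\det$ is non-trivial on $B$, and
$1+\det g=0$ otherwise.
\end{proof}

\begin{lemma}
\label{lem:free}
Let $\ell\ge5$ be irreducible. Let $L_\ell$ be the compositum of $F$, all
quadratic fields, and the fields $K_q$ for the odd primes $q\ne\ell$ dividing
$N$. Then $\Que(E[\ell])$ is not contained in $L_\ell$.
\end{lemma}

\begin{proof}
Suppose that $\rho:G\to H_\ell$ factors through $\Gal(L_\ell/\Que)$. Choose $u$
in an inertia group at $\ell$ such that $\omega_\ell(u)$ generates
$\FF_\ell^*$. If the reduction at $\ell$ is potentially good, with $\nu$ as in
F3, then $u^{\operatorname{lcm}(2,\nu)}$ fixes $L_\ell$. So $\ell-1$ divides
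$\operatorname{lcm}(2,\nu)$, and we are left with three cases:
\begin{enumerate}
\item the reduction at $\ell$ is potentially multiplicative;
\item $\ell=5$ and $\nu=4$;
\item $\ell=7$ and $\nu\in\{3,6\}$.
\end{enumerate}
In cases (1) and (2), the ratio of the eigenvalues of $\rho(u)$ has order
$\ell-1\ge4$. For (2), this holds because $\rho(u)^4=1$ and
$\det\rho(u)=\pm2$.

Let $x=u^2$ in case (2), and let $x$ be the 2-primary component of $u$ in the
other cases, where $\det\rho(x)$ is a non-square. In each case $\rho(x)$ is a
non-scalar power of $\rho(u)$ of 2-power order. By F3, $x$ acts as $\pm1$ on
$E[q]$ for all odd $q\ne\ell$.

Let $Y\subset D$ be the closed normal subgroup generated by the commutators
$[x,g]$ with $g\in G$. It acts by translations on $K_q$ for odd $q\ne\ell$.
Together with \eqref{constituents}, this shows that its image in
$\Gal(L_\ell/\Que)$ has no constituent of order 2. The same then holds for
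$B=\rho(Y)\subset\SL_2(\FF_\ell)$. So $B$ does not contain $-1$, the only
involution in $\SL_2(\FF_\ell)$, and it has odd order. It is non-trivial, as
$\rho(x)$ is not central. Its order is prime to $\ell$, since the conjugates of
a transvection under the irreducible group $H_\ell$ would generate
$\SL_2(\FF_\ell)$. By the classification of subgroups of $\GL_2(\FF_\ell)$
\cite[\S2]{Serre}, the centralizer of $B$ is a Cartan subgroup $C\supset B$.
The group $H_\ell$ normalizes $C$ and is not contained in it.

If $\rho(x)$ were in $C$, its commutator with an element of $H_\ell\setminus C$
would be a non-trivial element of $B$ of 2-power order. So $\rho(x)$ and
$\rho(u)$ lie outside $C$, and both have trace 0. This rules out cases (1) and
(2).

In case (3), $B$ has order 3 and $C$ is split. The homomorphism
$H_7\cap C\to B$ given by $c\mapsto[\rho(x),c]$ has the scalars in $H_7$ as its
kernel, so the projective image of $H_7$ is $S_3$. As $\rho(x)$ has eigenvalues
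$1$ and $-1$, every element of $H_7$ has an eigenvector over $\FF_7$. Thus $E$
has a 7-isogeny locally at almost all primes, but not over $\Que$. Sutherland
\cite[Theorem 2]{Sutherland} proved that this forces $j(E)=2268945/128$.

Such a curve has no 3-isogeny. Otherwise we would have
$j(E)=(t+27)(t+3)^3/t$ for some $t\in\Que$. Comparing valuations gives
$t\in128\Zee$, and then $|j(E)|>10^6$, which is false. On the other hand, in
case (3) the element $x$ is trivial on $E[2]$ by F3, so $Y$ acts by
translations on $K_2$ as well. The constituent $B$ of order 3 must therefore
occur in some $E[q]$. This makes 3 reducible, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:signs}}
\label{S:signs}

\noindent
It remains to find a coset $\alpha\in G/D$ that meets the requirements of the
previous two sections simultaneously. Let $s$ satisfy the conditions at the
primes dividing $N$. Let $\ell_0$ be the reducible prime $\ell\ge5$ dividing
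$N$, if there is one. If this prime is 5 and degenerate, we leave $\ell_0$
undefined. In the next lemma, $\psi$ and $\chi$ are the characters at $\ell_0$.

If $\ell_0\ge11$, then all other primes are irreducible and only R2 and R5 can
apply. In this case we may and do take for $s$ the trivial sign.

\begin{lemma}
\label{lem:abelian}
There is a coset $\alpha\in G/D$ of sign $s$ such that
\begin{enumerate}
\item $\alpha\notin\ker\kappa_\ell$ for all $\ell\le7$ dividing $N$ for which
$\kappa_\ell$ is required in Section \ref{S:good};
\item $\theta(\alpha)\ne1$ for each $\theta\in\{\psi,\chi\}$ with
$\theta^2\ne1$;
\item $\omega_\ell(\alpha)\ne-1$ for all primes $\ell\ge5$ dividing $N$ other
than $\ell_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G/D=\prod_p\Zee_p^*$ is the product of its $q$-primary parts, and we
choose the components $\alpha_q$ separately. The sign depends only on
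$\alpha_2$. A character $\theta$ satisfies $\theta(\alpha)\ne\pm1$ as soon as
$\theta(\alpha_q)\ne1$ for one odd $q$. For odd $q$, three proper open
subgroups of a pro-$q$ group overlap and have measure at most $1/3$ each. So we
can keep $\alpha_q$ outside the kernels of any three characters of order
divisible by $q$. If $\ell_0$ is defined, at most one of $\kappa_2$ and
$\kappa_3$ is defined, since $\kappa_2$ requires $\Delta_E$ to be a square and
$\kappa_3$ implies $\Delta_E<0$. We then call it $\kappa$.

We first achieve (1), (2), and (3) for $\ell\in\{5,7,13\}$. Characters that are
not defined are to be omitted.

\emph{No $\ell_0$, or $\ell_0=7$.} As $-1$ is a square in $\Zee_5^*$ and in
$\Zee_{13}^*$, we can choose $\alpha_2$ of sign $s$ with
$\omega_5(\alpha_2)\ne-1$ and $\omega_{13}(\alpha_2)\ne-1$. If there is no
$\ell_0$, choose $\alpha_3$ outside the kernels of $\kappa_2$, $\kappa_3$ and
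$\omega_7$. If $\ell_0=7$, choose it outside the kernels of $\kappa$ and of the
characters in (2), and choose $\alpha_7\notin\ker\kappa_7$.

\emph{$\ell_0=5$.} We have $\psi^2\chi^2=\eps_5$, so the non-trivial ones among
the quadratic characters $\psi^2$ and $\chi^2$ are independent. Multiplying any
$\alpha_2$ of sign $s$ by a suitable square, we achieve (2). Choose $\alpha_3$
outside the kernels of $\kappa$, $\omega_7$ and $\omega_{13}$, and choose
$\alpha_5\notin\ker\kappa_5$.

\emph{$\ell_0\ge11$.} We claim that $\theta^2\ne\eps_5$ for
$\theta\in\{\psi,\chi\}$. Otherwise, over $\Que(\sqrt5)$, a quadratic twist of
$E$ or of an isogenous curve has a rational point of order $\ell_0$. At the
inert prime 2, its reduction is not additive by F4, and it is not good since a
curve over $\FF_4$ has at most 9 points. So $E$ has potentially multiplicative
reduction at 2. By the Tate parametrization, $\theta^2$ equals 1 or
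$\omega_{\ell_0}^2$ on a decomposition group at 2. Evaluating at Frobenius
gives $-1\equiv1$ or $-1\equiv4$ modulo $\ell_0$, which is false.

Thus $\psi^2$ and $\chi^2$ are non-trivial on $\ker\eps_5$. A group is not the
union of two proper subgroups, so there is a 2-primary $\tau\in\ker\eps_5$ with
$\theta(\tau^2)\ne1$ for each $\theta\in\{\psi,\chi\}$ of 2-power order. If
there is no such $\theta$, take $\tau=1$. Put $\alpha_2=\tau^2$. Its sign is
trivial, and $\omega_5(\alpha_2)=\omega_7(\alpha_2)=1$. For each remaining
$\theta$, we require $\theta(\alpha_q)\ne1$ for one odd prime $q$ dividing its
order. We also require $\alpha_3\notin\ker\kappa$ and, if some $\theta$ has
2-power order, $\omega_{13}(\alpha_3)\ne1$. Each $\alpha_q$ has to avoid at
most three kernels, so this is possible.

\smallskip
Finally, let $\ell\ge5$ be a prime divisor of $N$ outside
$\{5,7,13,\ell_0\}$, and let $W$ be the group of twelfth powers in the inertia
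factor $\Zee_\ell^*$ of $G/D$. As $\ell-1\nmid12$, the character $\omega_\ell$
is non-trivial on $W$. The quadratic characters, $\kappa_2$, $\kappa_3$ and the
other cyclotomic characters are trivial on $W$, and so are $\psi$ and $\chi$ by
F3. At most half of $\alpha W$ has $\omega_\ell=-1$. If $\ell_0\in\{5,7\}$, at
most a fifth of it lies in $\ker\kappa_{\ell_0}$. We can therefore achieve (3)
at $\ell$ while keeping everything obtained before. We do this for each such
$\ell$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signs}]
If $P$ is not obstructed at level $N$, Lemma \ref{lem:necessary} provides a
sign satisfying the conditions at all $\ell\mid N$.

Conversely, suppose that such a sign exists, and take $\alpha$ as in Lemma
\ref{lem:abelian}. By Lemma \ref{lem:six}, some $\sigma\in\alpha$ is good at
the primes dividing $\gcd(N,6)$. If $N$ has a reducible prime divisor
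$\ell\ge5$, then $\alpha$ contains $\ell$-good elements by Lemma
\ref{lem:reducible}. The image of $D$ in $G_\ell$ is an $\ell$-group, so we can
make $\sigma$ good at $\ell$ by multiplying it by an element of a Sylow
$\ell$-subgroup of $D$. This has no effect on $K_2$ and $K_3$, whose degrees
are prime to $\ell$.

The remaining primes $\ell\mid N$ are irreducible and at least 5, and they
satisfy $\omega_\ell(\sigma)\ne-1$. For such $\ell$, Lemma \ref{lem:free} shows
that $\Gal(\overline\Que/L_\ell)$ has a non-trivial normal image in $H_\ell$.
By Lemma \ref{lem:coset}, we can make $\sigma$ good at $\ell$ without changing
it on $L_\ell$. This preserves goodness and the value of $\omega_q$ at all
other odd primes $q\mid N$. It also preserves goodness at 2 if $N$ is even, as
that depends only on the sign and on the restriction to $F$. Treating these
primes one at a time, we obtain an element that is $\ell$-good for all
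$\ell\mid N$.
\end{proof}

\section{Minimal levels and examples}
\label{S:levels}

\noindent
By Theorem \ref{thm:signs}, every prime $\ell$ dividing a minimal level imposes
at least one of the conditions R1--R6. For $\ell\in\{5,7\}$, this means that
$\ell$ is reducible and that one of its two characters is some $\eps_d$. The
other one is $\eps_d\omega_\ell$, so $s(d)=-1$ is the only condition at $\ell$.
The twist by $d$ of $E$, or of an $\ell$-isogenous curve, is then a curve $E_1$
with a rational point of order $\ell$. For primes $q\ne\ell$ we have
$E_1[q]\cong E[q]\otimes\eps_d$.

A condition at 3 implies that 3 is reducible, or that $P\in3E(\Que)$ and $H_3$
is a 2-group. Indeed, an irreducible $H_3$ is non-abelian of order at least 8,
which excludes R4 and R6.

\begin{lemma}
\label{lem:21}
No minimal level is divisible by $21$.
\end{lemma}

\begin{proof}
Let $E_1$ have a rational point of order 7. Suppose that 3 is reducible. By F2
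and F4, the curve $E_1$ has good reduction at 5, with exactly 7 points. Its
Frobenius polynomial $X^2+X+5$ is irreducible modulo 3, a contradiction.

Suppose that $H_3$ is a 2-group. As $\Que(E_1[3])$ contains the cube roots of
$\Delta_{E_1}$ \cite[\S5.3]{Serre}, this discriminant is a cube. The Tate
normal form \cite{Kubert} shows that up to twelfth powers it equals
\[
u^7v^7(u-v)^7(u^3-8u^2v+5uv^2+v^3)
\]
for coprime integers $u$ and $v$. The four factors are pairwise coprime. So
$u$, $v$ and $u-v$ are non-zero cubes, contrary to Fermat's theorem for the
exponent 3.
\end{proof}

\begin{lemma}
\label{lem:15}
The integer $15$ is not a minimal level.
\end{lemma}

\begin{proof}
Suppose that it is. The condition at 5 is $s(d)=-1$ with $d$ not a square, and
the conditions at 3 are solvable and force $s(d)=1$. If $H_3$ is semidihedral,
then R5 excludes only a quarter of all signs, which is not enough.

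Suppose that $H_3$ is dihedral of order 8. The same then holds for $E_1$. By
F4, inertia at a prime $p\nmid15$ acts unipotently on $E_1[3]$, hence
trivially. So the biquadratic subfield of $\Que(E_1[3])$ is
$\Que(\sqrt{-3},\sqrt5)$. This field has a single prime over 3, so the
decomposition group at 3 is the full dihedral group, and the inertia group is
normal in it. But the inertia group is tame, and therefore generated by an
element of determinant $-1$. Such an element is a non-central involution, a
contradiction.

So 3 is reducible, with characters $\psi$ and $\chi$. The module $E[3]$ does
not split, as there is no cyclic isogeny of degree 45. Only R3 and R6 can
apply, and they give equations from the list $\psi=-1$, $\chi=-1$,
$\psi\chi=1$. As these force $\eps_d=1$, the character $\eps_d$ lies in the
group generated by $\psi$ and $\chi$. If $\eps_d\ne\omega_3$, then $\psi$ and
$\chi$ are both non-trivial and one of them is $\eps_d$. A sign with
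$\psi=\chi=-1$ would then satisfy the conditions at 3 and at 5. So
$\eps_d=\omega_3$, and by F2 the curve $E$ is isogenous to the twist of
$E_{50}$ by $-3$. This twist has conductor 450 and rank 0 \cite{Cremona}, so
$P$ cannot exist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levels}]
A minimal level divides 210, and by F2 it is not divisible by 35. Lemmas
\ref{lem:21} and \ref{lem:15} leave the eight values listed.

The composite ones are even. For globally primitive $P$, a condition at 2 must
be R1, so there is a rational point of order 2. Level 14 would then give $E_1$
a rational point of order 14. Level 30 would make 2, 3 and 5 reducible. These
contradict F1 and F2, respectively.

For existence, note that writing $P=nP_0$ with $n$ prime to $N$ does not change
the Galois module $V_N$. So a point of minimal level $N$ that lies in no
$\ell E(\Que)$ with $\ell\mid N$ gives a globally primitive point of minimal
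level $N$. Such points are constructed in \cite[Sections 5--8]{JPS} for
$N=2,3,5,7$ and $6$, and in Example \ref{ex:10} for $N=10$. Examples
\ref{ex:14} and \ref{ex:30} give the levels 14 and 30.
\end{proof}

\begin{example}
\label{ex:10}
Let $y^2=x(x^2+ax+b)$ have a rational point of order 10. By F1, $c=a^2-4b$ is
not a square. As in \cite[Section 5]{JPS}, we create a point by twisting. For
$t\in\Que^*$, put $x_0=ct^2$ and $d=x_0(x_0^2+ax_0+b)$. Then $R=(dx_0,d^2)$
lies on
\[
E':\ y^2=x(x^2+adx+bd^2).
\]
Let $\phi:E'\to E$ be the 5-isogeny whose kernel has character $\eps_d$, and
put $P=\phi(R)$. As $\phi$ has odd degree, the 2-good elements for $P$ are
those for $R$. The conditions are therefore
\[
s(c)=s(cd)=-1\quad\text{at }2,\qquad s(d)=-1\quad\text{at }5,
\]
and they are inconsistent.

For $t$ outside a thin set, $d$ and $cd$ are not squares, and $R$ has infinite
order because the height of $x_0$ is large. Then 10 is a minimal level, and
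$P\notin2E(\Que)$. If $P\in5E(\Que)$, then $R\in\widehat\phi[E(\Que)]$. This
means that $ct^2$ is a value on $\Que$ of the rational function of degree 5
that the untwisted dual isogeny induces on $x$-coordinates. As 2 and 5 are
coprime, this again happens only on a thin set. By Hilbert's irreducibility
theorem, infinitely many $t$ remain.
\end{example}

\noindent
In the last two examples $P$ is divisible by the level. The obstruction is then
one for the group orders, of the kind studied in \cite{LMR,CJPS}, and what we
have to supply is a point of infinite order.

\begin{example}
\label{ex:14}
The curve $y^2+xy=x^3-x-1$ has discriminant $-6\cdot7^2$, and it is 7-isogenous
to a curve with a rational point of order 7 \cite{Cremona}. Its twist
\[
E:\ -6y^2=4x^3+x^2-4x-4
\]
contains $R=(-2,2)$. The only reducible prime is 7, with the non-trivial
characters $\eps_{-6}$ and $\eps_{-6}\omega_7$, so $E(\Que)$ is torsion-free.
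For $P=14R$, the conditions are $s(-6)=1$ at 2 and $s(-6)=-1$ at 7. So 14 is a
minimal level.
\end{example}

\begin{example}
\label{ex:30}
The curve $E_{50}$ has discriminant $-2\cdot20^2$, and its points with $x=0$
have order 3 and are defined over $\Que(\sqrt5)$. Its twist
\[
E:\ 6y^2=4x^3+5x^2-10x+5
\]
contains $R=(-\frac73,\frac89)$. The reducible primes are 3 and 5. The
characters are $\eps_{30}$ and $\eps_{-10}$ at 3, and $\eps_6$ and
$\eps_6\omega_5$ at 5, so $E(\Que)$ is torsion-free. For $P=30R$, the
conditions are
\[
s(-2)=1\ \text{ at }2,\qquad s(30)=s(-10)=-1\ \text{ at }3,\qquad
s(6)=-1\ \text{ at }5.
\]
They are inconsistent, because $(-2)\cdot30\cdot(-10)\cdot6=60^2$. Any three of
the four numbers are independent modulo squares, so 30 is a minimal level.
\end{example}

\end{document}
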